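\documentclass[12pt,reqno]{amsart}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ex}[thm]{Example}

\newcommand{\F}{\mathbb{F}}
\newcommand{\Fb}{\overline{\mathbb{F}}_p}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\cW}{\mathcal{W}}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Spl}{Spl}

\title{Additive irreducibility of splitting sets of curves over prime fields}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{sumset, additive decomposition, Galois cover, Stepanov's method, inverse Goldbach problem}
\subjclass[2020]{11B13, 11G20, 11P70, 11T06}

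\begin{document}

\begin{abstract}
We prove that the $x$-coordinates of the rational points on a hyperelliptic curve $y^2=f(x)$ of bounded degree over a large prime field never form a sumset $A+B$ with $|A|,|B|\geq 2$. The case $f(x)=x$ is S\'ark\"ozy's conjecture, which was proved by Kalmynin. The same conclusion holds for the completely split points of any nontrivial Galois cover of the line, and a sumset can fill at most a proportion $3/4+o(1)$ of such a set. We also solve the inverse Goldbach problem for very short intervals around Morse polynomials.
\end{abstract}

\maketitle

\section{Introduction}

In this paper $p$ is a prime, $\F_p$ is the field with $p$ elements, and $\Fb$ is its algebraic closure. A set $S\subset\F_p$ has a \emph{nontrivial additive decomposition} if $S=A+B=\{a+b:a\in A,\ b\in B\}$ for some $A,B\subset\F_p$ with $|A|,|B|\geq2$.

S\'ark\"ozy \cite{S12} conjectured that the quadratic residues have no such decomposition when $p$ is large. Character sum estimates show that both summands would have size of order $\sqrt p$ \cite{Sp13,Sh14}, but they give no contradiction at that size. Hanson and Petridis \cite{HP} used Stepanov's method to prove that $|A||B|\leq|H|$ whenever $A+B$ lies in a proper subgroup $H$ of $\F_p^*$. A decomposition of $H$ therefore forces equality. By analysing the case of equality, Kalmynin \cite{K25} proved S\'ark\"ozy's conjecture, and Rudnev and Tyrrell \cite{RT26} then treated all proper subgroups; see also \cite{CYY26}.

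Together with $0$, the quadratic residues are the $x$-coordinates of the points on $y^2=x$, and the same question can be asked about any other curve. The argument just described depends on the exact constant in the inequality $|A||B|\leq|H|$, which has no known counterpart even for an elliptic curve. Our first result answers the question for all hyperelliptic curves. To our knowledge it is new for every squarefree $f$ of degree at least two.

\begin{thm}\label{thm:curve}
Let $f\in\F_p[X]$ have degree at most $d$, and suppose that $f$ is not a constant multiple of a square. If $p$ is sufficiently large in terms of $d$, then
$$\{x\in\F_p: y^2=f(x)\text{ for some }y\in\F_p\}$$
has no nontrivial additive decomposition.
\end{thm}

This is a special case of a theorem on Galois covers. Let $F\in\F_p[X,Y]$ be monic in $Y$, with nonzero discriminant $\Delta\in\F_p[X]$. Let $L$ be its splitting field over $\F_p(X)$, with Galois group $G$. We call $F$ \emph{admissible} if $G$ is nontrivial and $\F_p$ is algebraically closed in $L$. For a nonempty union $\Omega$ of conjugacy classes of $G$, put
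$$S_\Omega=\{t\in\F_p:\Delta(t)\neq0\text{ and the Frobenius class of $t$ lies in }\Omega\}.$$
When $\Omega=\{1\}$ we write $\Spl(F)$ for this set. It consists of the $t$ for which $F(t,Y)$ is a product of distinct linear factors over $\F_p$. Finally, define
$$\theta=\max_{H,\sigma}\frac{|\Omega\cap\sigma H|}{|H|},\qquad
c(\theta)=\sup_{k\geq2}\,\min\big\{1-(1-\theta)^k,\ k\theta^{k-1}\big\},$$
where $H$ runs over the nontrivial normal subgroups of $G$, $\sigma$ over $G$, and $k$ over integers. Note that $c(\theta)<1$ if $\theta<1$, and $c(\theta)\leq3/4$ if $\theta\leq1/2$.

\begin{thm}\label{thm:main}
Let $\epsilon>0$, and let $p$ be sufficiently large in terms of $d$ and $\epsilon$. Let $F$ be admissible of degree at most $d$, and suppose that $\Omega$ lies in a coset of a proper normal subgroup of $G$. If $A,B\subset\F_p$ satisfy $|A|,|B|\geq2$ and $|(A+B)\setminus S_\Omega|\leq d$, then
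$$|A+B|\leq(c(\theta)+\epsilon)|S_\Omega|.$$
\end{thm}

In particular, for large $p$ the set $S_\Omega$ has no nontrivial additive decomposition if $\theta<1$. Example~\ref{ex:sharp} shows what can happen when $\theta=1$. For completely split points we get the following statement, with no restriction on $G$.

\begin{cor}\label{cor:split}
Let $F$ be admissible of bounded degree. If $A+B\subset\Spl(F)$ and $|A|,|B|\geq2$, then $|A+B|\leq(\frac34+o(1))|\Spl(F)|$ as $p\to\infty$.
\end{cor}

The constant $3/4$ is best possible, again by Example~\ref{ex:sharp}.

Next we consider prime polynomials. Ostmann's inverse Goldbach problem asks whether the primes form a sumset up to finitely many exceptions; see \cite{EH15} for background. In $\F_p[Y]$, the shortest intervals are the sets $\{f+t:t\in\F_p\}$. Kurlberg and Rosenzweig \cite{KR21} proved the prime number theorem and the prime tuples conjecture for these \emph{very short intervals} when $f$ is Morse, that is, when $f$ has $\deg f-1$ distinct critical values. We settle the inverse Goldbach problem in the same setting.

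\begin{cor}\label{cor:primes}
Let $F\in\F_p[X,Y]$ have degree at most $d$ and be monic of degree $r\geq2$ in $Y$. Suppose that its Galois group over $\Fb(X)$ is the symmetric group on $r$ letters. If $p$ is sufficiently large in terms of $d$, then $\{t\in\F_p:F(t,Y)\text{ is irreducible}\}$ has no nontrivial additive decomposition. In particular, this applies to $\{t\in\F_p:f+t\text{ is irreducible}\}$ for every monic Morse polynomial $f$ with $2\leq\deg f\leq d$.
\end{cor}

The main difficulty in Theorem~\ref{thm:main} is to exclude summands of size about $\sqrt p$. Cochrane \cite[Proposition 1.3]{C26} recently showed that $\min\{|A|,|B|\}<10|H|^{2/5}$ if $A+B\subset H\cup\{0\}$ for a proper subgroup $H$ of $\F_p^*$. We prove a bound with the same exponent for arbitrary covers.

\begin{thm}\label{thm:size}
If $F$ is admissible of degree at most $d$ and $A+B\subset\Spl(F)$, then
$$\min\{|A|,|B|\}\ll p^{2/5}.$$
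\end{thm}

Our proof follows Cochrane's plan. It works with pairs of elements of $B$, uses $A$ to force a relation of low degree, and excludes that relation with a Wronskian. His argument rests on explicit identities for the Taylor coefficients of a power of a linear polynomial. In their place we use the Frobenius matrix of the cover and the indicial equation at a branch point.

\medskip
\textbf{Notation.} The degree of a polynomial in several variables is its total degree. Both $U\ll V$ and $U=O(V)$ mean that $|U|\leq CV$, where $C$ depends only on $d$ and on any parameters shown as subscripts. The prime $p$ is always large in terms of these parameters.

\medskip
\textbf{Structure of the paper.} Section~\ref{sec:prelim} collects facts about covers and orders of vanishing. Theorem~\ref{thm:size} is proved in Section~\ref{sec:size}. Section~\ref{sec:main} contains the proof of Theorem~\ref{thm:main} and its consequences.

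\section{Preliminaries}\label{sec:prelim}

Let $F$ be admissible of degree at most $d$. Since $p>d$, the cover defined by $L$ is tame, and its genus is $O(1)$. Let $\Sigma\subset\Fb$ be its set of finite branch points, which are among the zeros of $\Delta$. By the Riemann--Hurwitz formula, a connected tame cover of the line that is branched only at infinity is trivial. Hence $\Sigma$ is nonempty, and the inertia groups above $\Sigma$ generate $G$.

\subsection{Translates of $S_\Omega$}
We use Chebotarev's theorem in the following form.

\begin{thm}[{\cite[Proposition 6.4.8]{FJ}}]\label{thm:cheb}
Let $L'/\F_p(X)$ be a Galois extension with group $\Gamma$, of degree and genus at most $D$. Let $\Gamma_1$ be the set of elements of $\Gamma$ that act on the constant field of $L'$ as the $p$-th power map. If $\mathcal C\subset\Gamma$ is a union of conjugacy classes, then the number of unramified $t\in\F_p$ with Frobenius class in $\mathcal C$ is $p|\mathcal C\cap\Gamma_1|/|\Gamma_1|+O_D(\sqrt p)$.
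\end{thm}

Write $S=S_\Omega$ and $\rho=|\Omega|/|G|$. Then $|S|=\rho p+O(\sqrt p)\gg p$. The next two lemmas compare translates of a cover through their branch points, a standard device that is also used in \cite{KR21}.

\begin{lem}\label{lem:indep}
Let $h_1,\ldots,h_k\in\F_p$. For each $i<k$ choose one of the conditions $x+h_i\in S$ and $x+h_i\notin S$, and let $T$ be the set of $x\in\F_p$ satisfying all the chosen conditions. Put $T'=\{x\in T:x+h_k\in S\}$ and $\Sigma'=(\Sigma-h_k)\setminus\bigcup_{i<k}(\Sigma-h_i)$.
\begin{enumerate}
\item If $\Sigma'\neq\emptyset$, then $|T'|\leq\theta|T|+O_k(\sqrt p)$.
\item If $\Sigma'=\Sigma-h_k$, then $|T'|=\rho|T|+O_k(\sqrt p)$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $L_i$ be the splitting field of $F(X+h_i,Y)$. It has Galois group $G$ and finite branch points $\Sigma-h_i$. Let $L'$ be the compositum of the $L_i$, and let $\Gamma_0$ be its geometric Galois group, so that $\Gamma_1$ is a coset of $\Gamma_0$.

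The inertia groups above $\Sigma'$ generate a normal subgroup $I$ of $\Gamma_0$ that acts trivially on $L_i$ for $i<k$. Since $\Gamma_0$ maps onto the Galois group $G$ of $L_k$, the image $H$ of $I$ is normal in $G$. It is nontrivial in case (1), and it equals $G$ in case (2).

Partition $\Gamma_1$ into cosets of $I$. On each coset the restrictions to $L_1,\ldots,L_{k-1}$ are constant, and the restriction to $L_k$ is uniformly distributed over a coset of $H$. The proportion for which this last restriction lies in $\Omega$ is at most $\theta$ in case (1), and is exactly $\rho$ in case (2). Now apply Theorem~\ref{thm:cheb} to $T$ and to $T'$, discarding the $O_k(1)$ zeros of $\prod_i\Delta(X+h_i)$.
\end{proof}

\begin{lem}\label{lem:order}
Let $p$ be large in terms of $d$ and $k$. Any $k$-element subset of $\F_p$ containing $0$ can be listed as $h_1=0,h_2,\ldots,h_k$ so that $\Sigma-h_j\not\subset\bigcup_{i<j}(\Sigma-h_i)$ for every $j$.
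\end{lem}

\begin{proof}
Fix $\alpha\in\Sigma$ and put $\Sigma_0=(\Sigma-\alpha)\cap\F_p$. By the pigeonhole principle, there is $\lambda\in\F_p^*$ such that $\lambda w$ has an integer representative $[w]\in(-p/4,p/4)$ for every $w$ in $\Sigma_0$ or in the given set. List the given set in order of increasing $|[h_j]|$.

If $[h_j]>0$, then $[h_j]>[h_i]$ for all $i<j$. Choose $w\in\Sigma_0$ with $[w]$ minimal. Then $[w]-[h_j]<[w']-[h_i]$ for all $w'\in\Sigma_0$ and $i<j$, and all these integers lie in $(-p/2,p/2)$. So $\alpha+w-h_j$ lies in none of the earlier translates. If $[h_j]<0$, choose $[w]$ maximal instead.
\end{proof}

\subsection{Twisting}
The following lemma allows us to apply Theorem~\ref{thm:size} to $S_\Omega$.

\begin{lem}\label{lem:twist}
If $\Omega$ lies in a coset of a proper normal subgroup $H$ of $G$, then there is an admissible polynomial $\widetilde F$ of degree $O(1)$ with $|S_\Omega\setminus\Spl(\widetilde F)|=O(1)$.
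\end{lem}

\begin{proof}
The image of $\Omega$ in $G/H$ is a single element $\sigma$, which is central because $\Omega$ is invariant under conjugation. Let $j$ be its order. The field $L^H\F_{p^j}$ has Galois group $(G/H)\times\langle\phi\rangle$ over $\F_p(X)$, where $\phi$ is the Frobenius automorphism of $\F_{p^j}$. Let $\widetilde L$ be the fixed field of $(\sigma,\phi)$. It is Galois over $\F_p(X)$ of degree $m=|G/H|>1$, its constant field is $\F_p$, and its genus $g$ is $O(1)$. Every $t\in S_\Omega$ has Frobenius $(\sigma,\phi)$, and so splits completely in $\widetilde L$.

Put $k=g+1$, and let $V$ be the space of functions in $\widetilde L$ whose poles are bounded by those of $X^k$. By Riemann's inequality, $\dim V\geq km+1-g$. A proper intermediate field meets $V$ in dimension at most $km/2+1<\dim V$. There are at most $2^m<p$ such fields, so some $y\in V$ generates $\widetilde L$ over $\F_p(X)$. Its minimal polynomial $\widetilde F$ lies in $\F_p[X,Y]$, has degree at most $km$, and is admissible. Each $t\in S_\Omega$ lies in $\Spl(\widetilde F)$ unless it is a zero of the discriminant of $\widetilde F$.
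\end{proof}

\subsection{Orders of vanishing}
Let $e$ be a positive integer prime to $p$, and let $\partial=d/dz$ act on the field $\Fb((z^{1/e}))$. The order of a nonzero series lies in $\frac1e\mathbb Z$, so it has a residue in $\F_p$.

\begin{lem}\label{lem:indicial}
Let $P=\sum_{j=0}^{m}q_j(z)\partial^j$, where $q_j\in\Fb[z]$ and $q_m\neq0$. Suppose that $P$ annihilates $N$ nonzero series whose orders are distinct modulo $p$ and are not congruent to any of $0,1,\ldots,m-1$. Then $\ord q_m\geq N$.
\end{lem}

\begin{proof}
Let $\mu=\max_j(j-\ord q_j)$, and let $\mathcal J$ be the set of indices attaining this maximum. Let $a_j$ be the lowest nonzero coefficient of $q_j$. The indicial polynomial
$$I(\tau)=\sum_{j\in\mathcal J}a_j\,\tau(\tau-1)\cdots(\tau-j+1)$$
is nonzero and has degree at most $m$. If a series begins with $z^\nu$, then the coefficient of $z^{\nu-\mu}$ in its image under $P$ is $I(\nu)$. Hence the $N$ given orders are roots of $I$.

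Let $j_1=\min\mathcal J$. Then $j_1\geq\mu\geq m-\ord q_m$, and $I$ is divisible by $\tau(\tau-1)\cdots(\tau-j_1+1)$. None of the given orders is a root of this factor, so $N\leq m-j_1\leq\ord q_m$.
\end{proof}

The last lemma is a form of the Wronskian bound of Guruswami and Kopparty \cite{GK16}, which is also used in \cite{C26}.

\begin{lem}\label{lem:wronskian}
Let $V\subset\Fb[x]$ be a nonzero space of dimension at most $s$, consisting of polynomials of degree at most $E<p$. Suppose that at each of $m$ distinct points, some nonzero element of $V$ vanishes to order at least $N\geq s$. Then $m(N-s)\leq sE$.
\end{lem}

\begin{proof}
Choose a basis of $V$ whose elements are monic of distinct degrees. The leading coefficient of its Wronskian is the Vandermonde determinant of these degrees, which is nonzero because $E<p$. The Wronskian has degree at most $sE$. A change of basis multiplies it by a nonzero constant, so it vanishes to order at least $N-s$ at each of the $m$ points.
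\end{proof}

\section{Proof of Theorem~\ref{thm:size}}\label{sec:size}

Let $M$ be a large constant. After passing to subsets, suppose that $A+B\subset\Spl(F)$ and
$$|A|=|B|=n=\lceil Mp^{2/5}\rceil.$$
It suffices to reach a contradiction when $M$ is large in terms of $d$ and $p$ is large in terms of $M$ and $d$. Put
\begin{equation}\label{eq:param}
s=\lceil C_0p/n^2\rceil,\qquad J=\lfloor c_0ns\rfloor,
\end{equation}
where $c_0,C_0>0$ will be chosen in terms of $d$. Thus $s$, $n$ and $J$ have orders of magnitude $p^{1/5}$, $p^{2/5}$ and $p^{3/5}$. Implied constants never depend on $M$, and they do not depend on $c_0$ or $C_0$ until these have been chosen.

We will use $A$ to construct a differential equation of order less than $J$, and then use $B$ to show that its leading coefficient has too many zeros.

\subsection{The algebra attached to $B\times B$}
Let $r=\deg_YF\geq2$. Put $R=\F_p[X,Y]/(F)$, and let $y$ be the class of $Y$. Define the \emph{weight} of $\sum_{i<r}q_i(X)y^i$ to be $\max_i(\deg q_i+di)$. Reduction modulo $F$ does not increase weights, so the weight of a product is at most the sum of the weights. Since $\Delta$ is a combination of $F$ and $F_Y$ with coefficients of degree $O(1)$, the derivation $\partial=d/dX$ extends uniquely to $R[1/\Delta]$. The operator $\Delta\partial$ preserves $R$ and increases weights by $O(1)$.

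Now let
$$\cR=\prod_{(b,c)\in B^2}\F_p[x,y_1,y_2]\big/\big(F(x+b,y_1),\,F(x+c,y_2)\big),\qquad
\cE=\cR\otimes_{\F_p[x]}\F_p(x).$$
The ring $\cR$ is a free $\F_p[x]$-module of rank $n^2r^2$. Its \emph{standard basis} consists of the monomials $y_1^ky_2^l$ with $0\leq k,l<r$, each placed in a single component. We give $x$ weight $1$ and $y_1,y_2$ weight $d$, and define the weight of an element of $\cR$ to be the largest weight of a component.

Let $u,v\in\cR$ be the elements whose components at $(b,c)$ are $b$ and $c$, respectively. Put
$$h=\Delta(x+u)\Delta(x+v),\qquad g=h^sy_1y_2.$$
The derivation $\partial=d/dx$ extends to $\cE$ and annihilates $u$ and $v$. The element $h$ is a unit of $\cE$. The identity $h^{j+1}\partial^{j+1}=(h\partial-j(\partial h))h^j\partial^j$ shows that $h^j\partial^j$ preserves $\cR$ and increases weights by $O(j)$.

The following lemma is the only place where we use that $A+B\subset\Spl(F)$. It extends the Taylor expansion behind the Hanson--Petridis polynomial; compare \cite{HP} and \cite[Section 3]{C26}.

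\begin{lem}\label{lem:taylor}
There is a set $\cZ\subset\cR$ of $O(s^2)$ elements, each of weight $O(p)$ and annihilated by $\partial$, with the following property. For every $a\in A$ and $0\leq i<s$, the element $u^ig$ is congruent modulo $(x-a)^s\cR$ to an $\F_p[x]$-linear combination of elements of $\cZ$.
\end{lem}

\begin{proof}
Let $\mathbf y$ and $\mathbf y^{(p)}$ be the column vectors $(y^k)_{0\leq k<r}$ and $(y^{pk})_{0\leq k<r}$ over $R$. Define matrices $K$ and $\Theta$ by $\mathbf y^{(p)}=K\mathbf y$ and $\partial\mathbf y=\Theta\mathbf y$. The entries of $K$ and $\Delta\Theta$ are polynomials in $X$, and those of $\Delta\Theta$ have degree $O(1)$.

Since $\partial\mathbf y^{(p)}=0$, we have $K'=-K\Theta$. By induction, the $j$-th derivative of $K$ satisfies $\Delta^jK^{(j)}=KQ_j$ for a polynomial matrix $Q_j$ of degree $O(j)$. If $t\in\Spl(F)$, then $R/(X-t)\cong\F_p^r$. The $p$-th power map is the identity on this ring, so $K(t)$ is the identity matrix $I$.

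Let $a\in A$ and $b\in B$. As $s<p$, Taylor's formula gives
$$I=K(a+b)\equiv\sum_{j<s}\frac{(a-x)^j}{j!}K^{(j)}(x+b)\pmod{(x-a)^s}.$$
Therefore $K(x+b)P_a(x,b)\equiv\Delta(x+b)^sI$, where
$$P_a(x,U)=\sum_{j<s}\frac{(a-x)^j}{j!}\,\Delta(x+U)^{s-j}Q_j(x+U).$$
The matrix $K(x+b)$ is invertible modulo $(x-a)^s$, so we also have $P_a(x,b)K(x+b)\equiv\Delta(x+b)^sI$. Apply both sides to the vector $(y_1^k)_k$ and take the entry with $k=1$. As $b\in B$ was arbitrary, we obtain
$$\Delta(x+u)^sy_1\equiv\sum_{k<r}P_a(x,u)_{1k}\,y_1^{pk}\pmod{(x-a)^s\cR}.$$
The same congruence holds with $v,y_2$ in place of $u,y_1$. Multiply the two congruences together, and then multiply by $u^i$. Since $P_a$ has degree $O(s)$ in $U$, the lemma holds with
$$\cZ=\big\{u^iv^j(y_1^ky_2^l)^p:0\leq i,j\leq C_1s,\ 0\leq k,l<r\big\}$$
for a suitable $C_1=O(1)$.
\end{proof}

\subsection{Constructing a differential equation}

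\begin{prop}\label{prop:ode}
For suitable $c_0,C_0$ depending only on $d$, there are polynomials $\ell_0,\ldots,\ell_{J-1}\in\F_p[x,U]$, not all zero, with $\deg_x\ell_j=O(J)$ and $\deg_U\ell_j<s$, such that
\begin{equation}\label{eq:ode}
\sum_{j<J}\ell_j(x,u)\,\partial^jg=0\quad\text{in }\cE.
\end{equation}
\end{prop}

\begin{proof}
Let $\cW$ be the $\F_p(x)$-span of the $sJ$ elements $u^i\partial^jg$ with $0\leq i<s$ and $0\leq j<J$, and let $W=\dim\cW$. We first show that $W\leq sJ/2$.

By a \emph{functional} we mean an $\F_p(x)$-linear map $\lambda:\cE\to\F_p(x)$. We say that $\lambda$ \emph{has degree at most $D$} if its values on the standard basis are polynomials of degree at most $D$. In that case $\lambda$ sends an element of $\cR$ of weight $w$ to a polynomial of degree at most $D+w$. For $q\in\cE$, define functionals $q\lambda$ and $\nabla\lambda$ by
$$(q\lambda)(f)=\lambda(qf),\qquad(\nabla\lambda)(f)=\lambda(f)'-\lambda(\partial f).$$
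Then $\nabla(q\lambda)=q\nabla\lambda+(\partial q)\lambda$. If $\lambda$ has degree at most $D$, then $h\nabla\lambda$ has degree at most $D+O(1)$.

Put $D=\lfloor ns/2\rfloor$. Let $V$ be the $\F_p$-space of functionals $\mu$ of degree less than $D$ such that $h^J\mu$ vanishes on $\cZ$. For each $f\in\cZ$, the polynomial $\mu(h^Jf)$ has degree $O(p)$. So $V$ is defined by $O(s^2p)$ linear equations, and
\begin{equation}\label{eq:lower}
\dim_{\F_p}V\geq Dn^2r^2-O(s^2p).
\end{equation}

Let $\mu\in V$ and $\lambda=h^J\mu$. By induction on $j\leq J$, we have $\nabla^j\lambda=h^{J-j}\mu_j$, where $\mu_j$ has degree at most $D+O(j)$. Hence $\nabla^j\lambda$ has degree at most $D+O(J)$. It also vanishes on $\cZ$, because $\partial$ annihilates $\cZ$. By Lemma~\ref{lem:taylor}, for $i<s$ the polynomial $(\nabla^j\lambda)(u^ig)$ is divisible by $\prod_{a\in A}(x-a)^s$. Its degree is at most $D+O(J+s)$, and we fix $c_0$ so small that this is less than $ns$. It follows that
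$$(\nabla^j\lambda)(u^ig)=0\qquad(i<s,\ j\leq J).$$
For every $f\in\cE$ we have
$$(\nabla^j\lambda)(\partial^{k+1}f)=\big((\nabla^j\lambda)(\partial^kf)\big)'-(\nabla^{j+1}\lambda)(\partial^kf).$$
Induction on $k$ now gives $(\nabla^j\lambda)(u^i\partial^kg)=0$ whenever $j+k\leq J$. Taking $j=0$, we see that $\mu$ vanishes on $h^J\cW$.

The functionals vanishing on $h^J\cW$ form an $\F_p(x)$-space of dimension $n^2r^2-W$. They are determined by their values on some fixed set of $n^2r^2-W$ standard basis elements. Thus $\dim_{\F_p}V\leq D(n^2r^2-W)$. Comparing this with \eqref{eq:lower} and using \eqref{eq:param}, we get
$$W\ll\frac{s^2p}{D}\ll\frac{sp}{n}\ll\frac{sJ}{c_0C_0}.$$
We fix $C_0$ so large that $W\leq sJ/2$.

The elements $h^Ju^i\partial^jg$ lie in $\cR$, and their coordinates in the standard basis are polynomials of degree at most $E$, for some integer $E=O(J)$. We seek polynomials $q_{ij}\in\F_p[x]$ of degree at most $E$ with
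$$\sum_{i<s,\ j<J}q_{ij}\,h^Ju^i\partial^jg=0.$$
This system has rank $W$ over $\F_p(x)$, so it suffices to impose it in $W$ suitable coordinates. That gives at most $W(2E+1)$ equations over $\F_p$ in $sJ(E+1)$ unknowns. There is therefore a nonzero solution, and we take $\ell_j=\sum_iq_{ij}(x)U^i$.
\end{proof}

\subsection{Zeros of the leading coefficient}
Let $m$ be the largest index with $\ell_m\neq0$, and fix a branch point $\alpha\in\Sigma$.

\begin{prop}\label{prop:zeros}
There is an integer $N\gg n$ such that $(x+b-\alpha)^N$ divides $\ell_m(x,b)$ for every $b\in B$.
\end{prop}

\begin{proof}
Since $\alpha$ is a tame branch point, $F(\alpha+z,Y)$ has a root $\eta\in\Fb[[z^{1/e}]]$ that does not lie in $\Fb[[z]]$, where $2\leq e\leq d$. Let $\nu_0$ be the least non-integral exponent in $\eta$. Replacing $z^{1/e}$ by its product with a primitive $e$-th root of unity gives another root, whose difference from $\eta$ has order $\nu_0$. All roots have nonnegative order, so $\nu_0\leq\deg\Delta$. Hence the least non-integral exponent $\nu$ in
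$$\psi=\Delta(\alpha+z)^s\eta$$
is $O(s)$. For an integer $j$ with $|j|\leq J+n$, the number $e(\nu+j)$ is a nonzero integer of absolute value less than $p$. Thus
\begin{equation}\label{eq:nonres}
\nu+j\not\equiv0\pmod p\qquad(|j|\leq J+n).
\end{equation}

Fix $b\in B$, and substitute $x=\alpha-b+z$. Let $F_1\in\Fb[X,Y]$ be the irreducible factor of $F$, monic in $Y$, that has $\eta$ as a root. Let $B'$ be the set of $c\in B$ with $\Delta(\alpha-b+c)\neq0$, so that $|B'|=n-O(1)$. For $c\in B'$, Hensel's lemma gives a root $\eta_c\in\Fb[[z]]$ of $F_1(x+c,Y)$. Put $\psi_c=\Delta(x+c)^s\eta_c$. Let $N=\lfloor c_1n\rfloor$, where $0<c_1<1$ is small in terms of $d$.

We claim that the $\Fb$-span of the series $\psi_c$ contains a series of order exactly $i$ for each $0\leq i<N$. If not, this span does not map onto $\Fb[[z]]/(z^N)$. Then there are $a_0,\ldots,a_{N-1}\in\Fb$, not all zero, such that $\sum_ja_j\partial^j\psi_c$ vanishes at $z=0$ for every $c\in B'$. The element
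$$\varphi=\Delta^N\sum_{j<N}a_j\,\partial^j(\Delta^sy)\in R\otimes\Fb$$
has weight $O(N+s)$, and it vanishes at the point $(\alpha-b+c,\eta_c(0))$ of the curve $F_1=0$ for every $c\in B'$. On the other hand, \eqref{eq:nonres} shows that the least non-integral exponent in $\partial^j\psi$ is $\nu-j$ for $j<N$. So these series are linearly independent, and $\varphi$ is nonzero modulo $F_1$. The resultant of $\varphi$ and $F_1$ with respect to $Y$ is therefore a nonzero polynomial of degree $O(N+s)$ with at least $|B'|$ zeros. Since $s=o(n)$, this is impossible when $c_1$ is small. The claim follows.

We may assume that $\ell_m(x,b)\neq0$. Put $P_b=\sum_{j\leq m}\ell_j(x,b)\partial^j$. For $c\in B'$, the substitution $y_1=\eta$, $y_2=\eta_c$ maps the component $(b,c)$ of $\cE$ into $\Fb((z^{1/e}))$. It commutes with $\partial$ because $F$ is separable. So \eqref{eq:ode} gives $P_b(\psi\psi_c)=0$.

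Let $\psi^*$ be the sum of the terms of $\psi$ with exponents in $\nu+\mathbb Z$. Both $P_b$ and multiplication by $\psi_c$ preserve the class of an exponent modulo $\mathbb Z$, so $P_b(\psi^*\psi_c)=0$ for all $c\in B'$. By the claim, $P_b$ annihilates series of orders $\nu,\nu+1,\ldots,\nu+N-1$. These orders are distinct modulo $p$, and by \eqref{eq:nonres} none is congruent to any of $0,\ldots,m-1$. Lemma~\ref{lem:indicial} shows that $z^N$ divides $\ell_m(x,b)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:size}]
The polynomials $\ell_m(x,b)$ with $b\in B$ have degree $O(J)$, which is less than $p$. They span a space of dimension at most $s$, and fewer than $s$ of them are zero. Apply Lemma~\ref{lem:wronskian} at the points $\alpha-b$. By Proposition~\ref{prop:zeros}, we obtain $(n-s)(N-s)\ll sJ$. As $s=o(n)$, this gives
$$n^2\ll sJ\ll s^2n\ll p^2/n^3.$$
So $n\ll p^{2/5}$ with an implied constant independent of $M$. For large $M$ this contradicts the choice of $n$.
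\end{proof}

\begin{rem}
The conditions $J<p$ and \eqref{eq:nonres} restrict the argument to large characteristic, and some such restriction is necessary. In $\F_{p^2}$, the sets $A=B=\{1,\ldots,\frac{p-1}{2}\}$ have a sumset consisting of nonzero squares.
\end{rem}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:main}

We keep the hypotheses of Theorem~\ref{thm:main} and write $S=S_\Omega$. Since $\Omega$ lies in a coset of a proper subgroup, $\rho\leq1/2$. We begin with summands of bounded size.

\begin{lem}\label{lem:small}
If $|B|=k$, then $|A+B|\leq c(\theta)|S|+O_k(\sqrt p)$.
\end{lem}

\begin{proof}
After removing at most $dk$ elements from $A$, we may assume that $A+B\subset S$. After translating $A$ and $B$ in opposite directions, we may also assume that $0\in B$. Order $B$ as in Lemma~\ref{lem:order} and apply Lemma~\ref{lem:indep}(1) repeatedly. This gives $|A|\leq\theta^{k-1}|S|+O_k(\sqrt p)$, and hence
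$$|A+B|\leq k\theta^{k-1}|S|+O_k(\sqrt p).$$

Next, for each $b\in B$ choose $b'\in B\setminus\{b\}$. The differences $b'-b$ form a set $\mathcal H$ of at most $k$ nonzero elements. If $x=a+b\in A+B$, then $x+(b'-b)\in S$. So $A+B$ misses every $x\in S$ for which $x+\mathcal H$ is disjoint from $S$. Order $\mathcal H\cup\{0\}$ as in Lemma~\ref{lem:order}. By Lemma~\ref{lem:indep}(1), there are at least $(1-\theta)^k|S|-O_k(\sqrt p)$ such $x$. Therefore
$$|A+B|\leq\big(1-(1-\theta)^k\big)|S|+O_k(\sqrt p).$$
The two bounds together prove the lemma.
\end{proof}

For larger summands we use the moment method of Davenport and Erd\H{o}s \cite{DE52}.

\begin{lem}\label{lem:moment}
We have $|A|\ll p/|B|^2+\sqrt p$.
\end{lem}

\begin{proof}
Choose greedily a subset $B'\subset B$ of size $n\gg|B|$ such that the sets $\Sigma-b$ with $b\in B'$ are pairwise disjoint. The lemma is trivial if $n<4d$, so assume that $n\geq4d$. Put $\xi(x)=\mathbf 1_S(x)-\rho$.

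If some entry of $(b_1,\ldots,b_4)\in(B')^4$ occurs only once, then $\sum_x\prod_i\xi(x+b_i)=O(\sqrt p)$. To see this, split the sum according to the values of the other three factors and apply Lemma~\ref{lem:indep}(2). There are only $O(n^2)$ other quadruples, so
$$\sum_{x\in\F_p}\Big(\sum_{b\in B'}\xi(x+b)\Big)^4\ll pn^2+\sqrt p\,n^4.$$
For $x\in A$ the inner sum is at least $(1-\rho)n-d\geq n/4$. The lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We may assume that $|A|\geq|B|$. By Lemma~\ref{lem:twist}, there are an admissible $\widetilde F$ of degree $O(1)$ and a positive constant $C=O(1)$ such that $|(A+B)\setminus\Spl(\widetilde F)|\leq C$. Choose $A'\subset A$ of size $\lfloor|B|/(2C)\rfloor$. Each $a\in A'$ has $a+b\notin\Spl(\widetilde F)$ for at most $C$ elements $b\in B$. Removing all these elements leaves a set $B'$ with $|B'|\geq|B|/2$ and $A'+B'\subset\Spl(\widetilde F)$. Theorem~\ref{thm:size} now gives $|B|\ll p^{2/5}$.

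By Lemma~\ref{lem:moment},
$$|A+B|\leq|A||B|\ll\frac{p}{|B|}+p^{9/10}.$$
Since $|S|\gg p$, there is $k_0$, depending only on $d$ and $\epsilon$, such that $|A+B|\leq\epsilon|S|$ whenever $|B|>k_0$ and $p$ is large. The case $|B|\leq k_0$ follows from Lemma~\ref{lem:small}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:curve} and Corollary~\ref{cor:split}]
For $\Omega=\{1\}$ we have $\theta\leq1/2$ and $c(\theta)\leq3/4$, which gives the corollary. In Theorem~\ref{thm:curve} we may assume that $d\geq2$. The polynomial $F=Y^2-f(X)$ is admissible, and the set in question is the union of $\Spl(F)$ and at most $d$ zeros of $f$. By Theorem~\ref{thm:main}, a nontrivial sumset inside it has at most $(\frac34+o(1))|\Spl(F)|$ elements.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:primes}]
The Galois groups of $F$ over $\F_p(X)$ and $\Fb(X)$ coincide, so $F$ is admissible. The set in question is $S_\Omega$, where $\Omega$ is the class of $r$-cycles, and $\Omega$ lies in a coset of the alternating group. A nontrivial normal subgroup of the symmetric group is transitive, so each of its cosets contains a permutation with a fixed point. Hence $\theta<1$, and we can apply Theorem~\ref{thm:main} with $\epsilon<1-c(\theta)$. Finally, if $f$ is Morse and $p$ is large, then $f(Y)+X$ has full symmetric Galois group over $\Fb(X)$ by a theorem of Hilbert \cite[Section 4.4]{Se}.
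\end{proof}

\begin{ex}\label{ex:sharp}
Let $Q=\Spl(Y^2-X)$ be the set of nonzero squares. Take $A=\{a:a,a+1\in Q\}$ and $B=\{0,1\}$. Then $A+B$ consists of the $x\in Q$ with $x-1\in Q$ or $x+1\in Q$. By Lemma~\ref{lem:indep}(2), it has $(\frac34+o(1))|Q|$ elements. So the constant in Corollary~\ref{cor:split} cannot be lowered.

Up to two elements, the same sumset is $S_\Omega$ for
$$F=(Y^2-X+1)(Y^2-X)(Y^2-X-1),\qquad\Omega=\{(1,1,1),(-1,1,1),(1,1,-1)\}\subset\{\pm1\}^3.$$
Here $\Omega$ lies in a proper subgroup, but $\theta=1$. Thus without the condition $\theta<1$, a sumset can fill $S_\Omega$ up to boundedly many exceptions.
\end{ex}

\begin{rem}
Theorem~\ref{thm:main} does not cover sets $\Omega$ that lie in no coset of a proper normal subgroup. For such $\Omega$ the Frobenius matrix in Lemma~\ref{lem:taylor} need not be constant on $A+B$, even after twisting. The main example is the value set $f(\F_p)$ of a general polynomial of degree at least three, and we do not know whether it can be a sumset.
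\end{rem}

\end{document}
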